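\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\defn}[1]{\emph{#1}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Fb}{\overline{F}}
\newcommand{\sort}{\operatorname{sort}}

\title{Fixed Points of Multi-Server Queues}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A fixed point of a queue is a stationary arrival process with the same law as the departure process it produces. We prove that the first-come first-served queue with $s$ servers and general i.i.d.\ service times has fixed points, under the hypothesis used by Mairesse and Prabhakar for one server. When the service times have a tail of order $x^{-\alpha}$, we determine the capacity of an infinite line of such queues: the loads of fixed points with finite mean waiting time have supremum $s-\lfloor 1/(\alpha-1)\rfloor$ if this number is positive, and there are no such fixed points otherwise.
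\end{abstract}

\maketitle

\section{Introduction}

\subsection{Queues}
\emph{Throughout, $s$ is a positive integer, and $F$ is a probability law on $(0,\infty)$ that has mean $1$ and is not a point mass.} We write $\Fb(x)$ for the mass of $(x,\infty)$.

A station has $s$ servers and an unlimited waiting room. Customer $n\in\ZZ$ arrives at time $A_n$, waits until the earlier customers have started and some server is free, and then occupies that server for a time $\sigma_n$. The $\sigma_n$ are i.i.d.\ with law $F$ and independent of the arrivals. This is the $\cdot/GI/s$ queue.

An \defn{input} of \defn{spacing} $a$ is a nondecreasing random sequence $(A_n)_{n\in\ZZ}$ whose gaps $A_{n+1}-A_n$ are stationary, and for which $A_n/n\to a$ almost surely as $|n|\to\infty$. Its \defn{load} is $\rho=1/a$. When $\rho<s$ the station has a steady state, and the departure times, listed in increasing order, form another input of the same load. The input is a \defn{fixed point} if the two sequences of gaps have the same law. Fixed points are therefore the equilibria of an infinite line of identical stations. Set
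\[\LL:=\big\{\rho\in(0,s):\text{some fixed point of load $\rho$ has finite mean waiting time}\big\}.\]

\subsection{Existence and Capacity}
We first show that fixed points exist for any number of servers.

\begin{theorem}\label{thm:exist}
If $\int_0^\infty \Fb(x)^{1/2}\,dx<\infty$, then the $\cdot/GI/s$ queue has infinitely many fixed points. In fact, $\inf\LL=0$ and $\sup\LL=s$.
\end{theorem}

The hypothesis holds whenever $F$ has a finite moment of some order greater than $2$. With heavier tails, a single station is still stable at every load below $s$, but an infinite line loses a whole number of servers at each station.

\begin{theorem}\label{thm:heavy}
Suppose that $x^\alpha\Fb(x)$ is bounded away from $0$ and $\infty$ for large $x$, where $\alpha>1$. Then $\LL$ is nonempty if and only if $\alpha>1+1/s$. Writing
\[\rho_*:=\max\Big(0,\;s-\Big\lfloor\frac1{\alpha-1}\Big\rfloor\Big),\]
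the following hold:
\begin{itemize}
\item if $\rho_*>0$, then $\sup\LL=\rho_*$;
\item every input of load in $(\rho_*,s)$ has {\bf infinite} mean waiting time; and
\item if $1/(\alpha-1)$ is not an integer, there is {\bf no} fixed point of non-integer load in $(\rho_*,s)$, whatever its mean waiting time.
\end{itemize}
\end{theorem}

In particular, two servers suffice for fixed points to exist when the service times have infinite variance and $\alpha>3/2$. The case $s=3$ is shown in Figure~\ref{fig:capacity}.

\begin{figure}[htb]
\begin{tabular}{c|cccc}
$\alpha$ & $(1,4/3]$ & $(4/3,3/2]$ & $(3/2,2]$ & $(2,\infty)$\\ \hline
$\rho_*$ & $0$ & $1$ & $2$ & $3$
\end{tabular}
\caption{The capacity of an infinite line of three-server stations.}
\label{fig:capacity}
\end{figure}

\subsection{Burke's Theorem}
The subject begins with Burke, who proved that Poisson processes are fixed points when $F$ is exponential, for every $s$~\cite{Burke}. Anantharam showed that they are the only ergodic ones~\cite{Anantharam}, and Mountford and Prabhakar showed that they are attracting when $s=1$~\cite{MoP}. Mirasol observed that with infinitely many servers, Poisson processes are fixed points for every $F$~\cite{Mirasol}. Once the number of servers is finite and $F$ is general, no candidate fixed point is available in closed form.

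\subsection{One Server and Last-Passage Percolation}
Departure times from a line of single-server stations are last-passage times in the plane~\cite{GW}. This gives access to the subadditive ergodic theorem and to bounds for greedy lattice animals~\cite{CGGK,Martin02}, which Baccelli, Borovkov, and Mairesse used to show that the delay grows linearly in the number of stations~\cite{BBM}. Building on this, Mairesse and Prabhakar proved the existence of fixed points for $s=1$ and an unbounded set of spacings, under the hypothesis of Theorem~\ref{thm:exist}~\cite{MaP}. Their fixed points are ergodic, unique~\cite{Chang}, and attracting~\cite{Prabhakar}. They were later used to construct Busemann functions for the corner growth model~\cite{GRS}.

\subsection{Several Servers}
For $s\geq2$, customers overtake one another. A departure time is then built from both maxima and minima of sums of service times, and the last-passage formula is lost. To our knowledge, the existence of fixed points for $2\leq s<\infty$ and general $F$ has remained open; see Figure~\ref{fig:history}.

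Much more is known about one station with renewal arrivals. Whitt~\cite{Whitt}, Scheller-Wolf and Vesilo~\cite{SWV}, and Foss and Korshunov~\cite{FK06,FK12} showed that the tail of the waiting time depends on the number of long jobs needed to overload the remaining servers. We transfer this to an infinite line. Every station is compared with a copy of itself fed by equally spaced arrivals, which bounds the total delay by a path problem with a single weight in each row. We then average along the line, as in~\cite{MaP}.

Our conclusions are weaker than those of~\cite{MaP} in one respect. The fixed points we construct are stationary and have a deterministic rate, but for $s\geq2$ we do not prove that they are ergodic or unique. We also do not prove that every load in $(0,s)$ occurs; for $s=1$ this was conjectured in~\cite{MaP}.

\begin{figure}[htb]
\begin{tabular}{|l|c|l|l|}\hline
Reference & Servers & Service law & Fixed points\\ \hline\hline
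Burke~\cite{Burke} & any $s$ & exponential & Poisson\\ \hline
Mirasol~\cite{Mirasol} & $\infty$ & general & Poisson\\ \hline
Mairesse, Prabhakar~\cite{MaP} & $1$ & $\int\Fb^{1/2}<\infty$ & exist\\ \hline
Theorem~\ref{thm:exist} & any $s$ & $\int\Fb^{1/2}<\infty$ & exist\\ \hline
Theorem~\ref{thm:heavy} & any $s$ & tail of order $x^{-\alpha}$ & capacity $\rho_*$\\ \hline
\end{tabular}
\caption{Existence results for fixed points of first-come first-served queues.}
\label{fig:history}
\end{figure}

\subsection{Outline of the Paper}
Section~\ref{sec:action} describes a station as an action of customers on sorted vectors, and uses the contraction properties of this action to show that steady states are unique. Section~\ref{sec:exist} constructs fixed points and proves Theorem~\ref{thm:exist}. Section~\ref{sec:heavy} studies the effect of several simultaneous long jobs and proves Theorem~\ref{thm:heavy}.

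\section{Customers and Schedules}\label{sec:action}

\subsection{The Action of a Customer}
Following Kiefer and Wolfowitz~\cite{KW}, we record the times at which the servers become free as a point of the cone
\[V^s:=\{x\in\RR^s:x_1\leq x_2\leq\cdots\leq x_s\}.\]
Write $\one=(1,\ldots,1)$ and $r:=s-1$. Vectors are compared coordinatewise.

\begin{definition}
A customer with arrival time $t$ and service time $\sigma$ acts on $V^s$ by
\[\phi_{t,\sigma}(x):=\sort\big(\max(x_1,t)+\sigma,\;x_2,\ldots,x_s\big).\]
\end{definition}

\begin{example}\label{ex:action}
Let $s=2$. Four customers with $(t,\sigma)=(1,6),(2,1),(7,1),(8,2)$ send
\[(3,5)\mapsto(5,9)\mapsto(6,9)\mapsto(8,9)\mapsto(9,10).\]
They wait for times $2,3,0,0$ and finish at times $9,6,8,10$, so that the first is overtaken by the next two.
\end{example}

\begin{lemma}\label{lem:contract}
The vector $\phi_{t,\sigma}(x)$ is nondecreasing in $x$, $t$, and $\sigma$, and satisfies $\phi_{t+c,\sigma}(x+c\one)=\phi_{t,\sigma}(x)+c\one$. Moreover,
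\begin{enumerate}
\item $\|\phi_{t,\sigma'}(x')-\phi_{t,\sigma}(x)\|_\infty\leq\|x'-x\|_\infty+|\sigma'-\sigma|$; and
\item if $x\leq x'$, then $\|\phi_{t,\sigma}(x')-\phi_{t,\sigma}(x)\|_1\leq\|x'-x\|_1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Sorting preserves the coordinatewise order and commutes with adding multiples of $\one$. This gives the first sentence and (1). For (2), both norms are differences of coordinate sums. The action increases the coordinate sum by $\sigma+(t-x_1)^+$, which is nonincreasing in $x_1$.
\end{proof}

\subsection{Schedules}
Given arrival and service times, a \defn{schedule} is a sequence $(x^n)_{n\in\ZZ}$ in $V^s$ with $x^n=\phi_{A_n,\sigma_n}(x^{n-1})$. It determines the starting time, waiting time, and completion time of each customer:
\[B_n:=\max(x_1^{n-1},A_n),\qquad W_n:=B_n-A_n,\qquad C_n:=B_n+\sigma_n.\]
Step $n$ removes the smallest coordinate and inserts the larger value $C_n$. Thus $x_1^n$ and $B_n$ are nondecreasing, and the removed values list the completion times in increasing order. We define the \defn{output} and the \defn{delay} by
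\[D_n:=x_1^{n+r},\qquad T_n:=D_n-A_n.\]
The $s$ steps $n,\ldots,n+r$ remove every coordinate smaller than $B_n$, while the $r$ steps $n+1,\ldots,n+r$ cannot remove all the coordinates of $x^n$. Hence
\begin{equation}\label{eq:order}
A_n\leq B_n\leq D_n\leq x_s^n.
\end{equation}

As in Loynes's construction~\cite{Loynes}, start at index $m$ from $(-\infty,\ldots,-\infty)$ and let $m\to-\infty$. By Lemma~\ref{lem:contract} the resulting states increase. If their limit is finite, it is a schedule lying below every other schedule, and we call it the \defn{minimal schedule}. For the arrival times $(bn)_{n\in\ZZ}$ with $b>1/s$, the limit is almost surely finite~\cite{KW}. We denote this schedule by $(y^n)$ and its waiting times by $(V_n)$. The sequence $(V_n)$ is stationary, and
\begin{equation}\label{eq:V}
y_1^n\leq b(n+1)+V_{n+1},\qquad V_{n+1}\geq V_n-b.
\end{equation}

The next comparison is a form of the reduction to deterministic arrivals used in~\cite{FK06}.

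\begin{lemma}\label{lem:compare}
Let $b>1/s$. For any nondecreasing arrival times, and with the same service times in both schedules, the minimal schedule satisfies
\[x^n\leq y^n+\sup_{m\leq n}(A_m-bm)\,\one.\]
\end{lemma}

\begin{proof}
If $c$ denotes the supremum, then $A_m\leq bm+c$ for all $m\leq n$. Now apply Lemma~\ref{lem:contract}.
\end{proof}

Every input of spacing $a>1/s$ therefore has a finite minimal schedule, which we use to define its output. The sequence $(T_n)$ is stationary, so $T_n/n\to0$ in probability. The ergodic theorem, applied to the gaps of $(D_n)$, then shows that the output also has spacing $a$.

The following estimate goes back to~\cite{KW}. It controls the whole state by the delay.

\begin{lemma}\label{lem:spread}
Let $\Delta_n:=\sup_{m\leq n}\big(r\sigma_m-\sum_{m<l\leq n}\sigma_l\big)$, which is almost surely finite. The minimal schedule satisfies $A_{n-r}\leq x_1^n\leq x_s^n\leq D_n+\Delta_n$.
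\end{lemma}

\begin{proof}
Finiteness follows from the law of large numbers, and the lower bound from~\eqref{eq:order}. Let $\tilde x^n$ be obtained from $x^n$ by raising every coordinate to at least $B_n$, and put $\delta_n=\sum_l(\tilde x_s^n-\tilde x_l^n)$.

To pass from $\tilde x^{n-1}$ to $\tilde x^n$, we first raise every coordinate to at least $B_n$, which does not increase this sum. We then add $\sigma_n$ to the smallest coordinate. If that coordinate becomes the largest, the sum is at most $r\sigma_n$; otherwise the sum drops by $\sigma_n$. So $\delta_n\leq\max(r\sigma_n,\delta_{n-1}-\sigma_n)$. Starting from an empty station and passing to the limit gives $\delta_n\leq\Delta_n$. Finally, $\tilde x_1^n\leq D_n$.
\end{proof}

\subsection{Steady States}
Fixed points will arise as weak limits, and we must be able to recognize a limiting schedule as the minimal one.

\begin{definition}\label{def:steady}
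A \defn{steady state} consists of random arrival times, service times, and a schedule, considered up to a common translation of time, such that:
\begin{itemize}
\item the sequence $(A_{n+1}-A_n,\;\sigma_n,\;x^n-A_n\one)$ is stationary, and the gaps are integrable; and
\item for each $n$, the sequence $(\sigma_m)_{m>n}$ is i.i.d.\ with law $F$, and is independent of the family formed by all the gaps and by $(\sigma_m,x^m-A_m\one)_{m\leq n}$.
\end{itemize}
The spacing $a=\lim A_n/n$ of a steady state is allowed to be random.
\end{definition}

\begin{lemma}\label{lem:balance}
In a steady state, $a>1/s$ almost surely, and $\EE T_0=1+\EE W_0$.
\end{lemma}

\begin{proof}
Put $I_n=(A_n-x_1^{n-1})^+$ and $R_n=\sum_l(x_l^n-A_n)$. Tracking the coordinate sum gives
\begin{equation}\label{eq:balance}
\sum_{m=1}^n(\sigma_m+I_m)=s(A_n-A_0)+R_n-R_0.
\end{equation}
Divide by $n$. Since $(R_n)$ is stationary, the ergodic theorem gives $\EE[I_0\mid\mathcal I]=sa-1$, where $\mathcal I$ is the invariant $\sigma$-field. Hence $a\geq1/s$.

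On the event $\{a=1/s\}$ all the $I_m$ vanish, so the variables $\sum_{m=1}^n\sigma_m-s(A_n-A_0)$ are tight on this event. But the service times are independent of the gaps and are not constant. The probability that their sum lies in an interval of given length therefore tends to $0$, uniformly in the position of the interval. So the event is null.

For the last claim, $x_1^{n-1}=D_{n-s}$ gives $T_{n-s}=W_n+(A_n-A_{n-s})-I_n$. Take expectations, using $\EE I_0=s\,\EE a-1$.
\end{proof}

\begin{lemma}\label{lem:unique}
The schedule of a steady state is almost surely the minimal schedule.
\end{lemma}

\begin{proof}
Let $\underline x\leq x$ be the minimal schedule. The sequence $\|x^n-\underline x^n\|_1$ is stationary, and it is nonincreasing by Lemma~\ref{lem:contract}. It is therefore equal to a random constant $\delta$.

Fix $u\leq1$ in the support of $F$. Run the station from either $x^0$ or $\underline x^0$, with the arrival times $A_1,A_2,\ldots$ but with every service time equal to $u$. The state always consists of the $s$ largest among the initial coordinates and the completion times so far. The completion times are now nondecreasing and tend to infinity, so for large $n$ we have
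\[x^n=(C_{n-r},\ldots,C_n)\qquad\text{and}\qquad C_n=\max(C_{n-s},A_n)+u.\]
By Lemma~\ref{lem:balance}, $u<sa$. Each residue class modulo $s$ therefore contains arbitrarily large $n$ with $A_n\geq C_{n-s}$ in the run started from $x^0$, and hence in both runs. From such an $n$ onwards, the two runs have the same completion times in that class. So the two runs eventually merge.

Suppose that $\PP(\delta>0)>0$. We can then choose $m$ and $\varepsilon>0$ such that, with positive probability, the runs merge within $m$ steps and $\delta>2sm\varepsilon$. This event is independent of $\sigma_1,\ldots,\sigma_m$, which all lie within $\varepsilon$ of $u$ with positive probability. When both events occur, Lemma~\ref{lem:contract}(1) gives $\|x^m-\underline x^m\|_1\leq2sm\varepsilon<\delta$, a contradiction.
\end{proof}

\section{Constructing Fixed Points}\label{sec:exist}

\emph{From now on we consider a line of stations $j=1,2,\ldots$ with independent service times $\sigma^j_n$.} The line is fed by an input $A^0$ of spacing $a>1/s$. The output $A^j$ of station $j$ is the input of station $j+1$, and superscripts indicate the station. By~\eqref{eq:order},
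\begin{equation}\label{eq:telescope}
A^0_n\leq A^1_n\leq A^2_n\leq\cdots\qquad\text{and}\qquad\sum_{j=1}^KT_0^j=A^K_0-A^0_0.
\end{equation}

The proof of Theorem~\ref{thm:exist} has four ingredients:
\begin{itemize}
\item Lemma~\ref{lem:average}: if the delay grows linearly along the line, then there are fixed points.
\item Lemmas~\ref{lem:line} and~\ref{lem:paths}: the delay is bounded by a path problem, whose value depends on the tail of $V_0$.
\item Corollary~\ref{cor:tail}: the tail of $V_0$ is controlled by the tail of $F$.
\item Lemmas~\ref{lem:light} and~\ref{lem:wait}: there is little waiting at small loads, whereas a fixed point of bounded spacing has a definite amount of waiting.
\end{itemize}

\subsection{Averaging along the line}

\begin{lemma}\label{lem:average}
Suppose that there is a finite $\tau$ such that, for every $M$,
\[\limsup_{K\to\infty}\frac1K\sum_{j=1}^K\EE\min(T_0^j,M)\leq\tau.\]
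Let $\mu_K$ be the average of the laws of the gap sequences of $A^0,\ldots,A^{K-1}$. Then $(\mu_K)$ is tight, and each of its limit points is a mixture of fixed points. Over this mixture, the average spacing is at most $a$, and the average of the mean waiting time is at most $\tau-1$.
\end{lemma}

\begin{proof}
Choose a station uniformly from $1,\ldots,K$. Its arrivals, service times, and schedule form a steady state. The gaps have mean $a$, and the delays are tight as $K\to\infty$ by hypothesis. By Lemma~\ref{lem:spread}, these steady states are tight in the product topology.

Pass to a convergent subsequence. Stationarity, the independence in Definition~\ref{def:steady}, and the recursion for the schedule all survive the limit. Its mean gap is at most $a$, and it has $\EE T_0\leq\tau$. The limit is thus a steady state. By Lemmas~\ref{lem:balance} and~\ref{lem:unique}, its spacing exceeds $1/s$, its schedule is minimal, and $\EE W_0\leq\tau-1$.

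Before the limit, the laws of the input gaps and output gaps differ by at most $1/K$ in total variation. Both gap sequences are continuous functions of the steady state, so in the limit they have the same law. They also have the same spacing almost surely. Conditioning on the spacing therefore preserves the equality of laws, and for almost every value of the spacing the conditional law is a fixed point.
\end{proof}

\subsection{A path problem}
Fix $b$ with $1/s<b<a$, and put $c=(a-b)/2$. Let $(V^j_n)$ be the waiting times that station $j$ would have if it were fed by $(bn)$, and put $U^j_n:=V^j_{n-(j-1)r+1}$. The sequences $U^1,U^2,\ldots$ are independent and stationary. Define
\begin{align*}
Z_n&:=\sup_{m\leq n}\big(A^0_m-A^0_n+(b+c)(n-m)\big),\\
G_{K,n}&:=\sup_{n_1\leq\cdots\leq n_K\leq n}\Big(\sum_{j=1}^KU^j_{n_j}-c(n-n_1)\Big).
\end{align*}
Since $b+c<a$, the stationary sequence $(Z_n)$ is finite. The law of $G_{K,n}$ does not depend on $n$, and $G_{K,n}$ involves only service times of index at most $n$.

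\begin{lemma}\label{lem:line}
For all $K$ and $n$, we have $A^K_{n-Kr}\leq A^0_n+Z_n+Kb+G_{K,n}$.
\end{lemma}

\begin{proof}
Put $h^j_n=A^j_{n-jr}-bn$. The time $A^j_{n-jr}$ is the smallest coordinate of the state of station $j$ at index $n-(j-1)r$. Lemma~\ref{lem:compare} and~\eqref{eq:V} therefore give
\[h^j_n\leq b+U^j_n+\sup_{m\leq n}h^{j-1}_m.\]
Iterate this inequality, and then use $h^0_m\leq h^0_n+Z_n-c(n-m)$ for $m\leq n$.
\end{proof}

We estimate $G_{K,n}$ by splitting the weights into dyadic levels, as is usual for greedy lattice animals~\cite{CGGK,Martin02}. The weights within a row are strongly dependent. This does no harm, because a path uses only one of them. For $i\geq0$, put
\[p_i:=\PP(V_0>2^ib),\qquad\text{and let}\qquad\Sigma(b):=\sum_{i\geq0}\sqrt{2^ip_i}.\]
Levels with $p_i=0$ contribute nothing below and are omitted.

\begin{lemma}\label{lem:paths}
Let $c_i>0$ satisfy $\sum c_i\leq c$, and put $z_i=eKp_i(1+2b/c_i)$. There are random variables $Y_i\geq0$ such that
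\[G_{K,0}\leq2bK+2b\sum_{i\geq0}2^iY_i,\qquad\EE Y_i\leq z_i,\qquad\PP(Y_i>0)\leq e^{z_i}-1.\]
\end{lemma}

\begin{proof}
Fix $i$, and put $\eta=c_i/(2b)$. For $1\leq j\leq K$ and $d\geq0$, call $(j,d)$ \defn{open} if $U^j_{-2^id}>2^ib$. A \defn{chain} of length $m\geq1$ is a sequence of open pairs with $j_1<\cdots<j_m$ and $d_1\geq\cdots\geq d_m$, and its \defn{score} is $m-\eta d_1$. Let $Y_i$ be the supremum of $0$ and all scores.

Every $U\geq0$ satisfies
\[U\leq2b+2b\sum_{i\geq0}2^i\,\one\{U>2^{i+1}b\}.\]
If $n\leq0$ and $U^j_n>2^{i+1}b$, then $(j,\lfloor|n|/2^i\rfloor)$ is open by~\eqref{eq:V}. So along any path $n_1\leq\cdots\leq n_K\leq0$, the number of weights exceeding $2^{i+1}b$ is at most $Y_i+\eta|n_1|/2^i$. Multiplying by $2b\cdot2^i$ and summing over $i$ gives the bound on $G_{K,0}$.

Let $S$ be the sum of $e^{\mathrm{score}}$ over all chains. The rows are independent, and $(1-e^{-\eta})^{-1}\leq1+1/\eta$. Hence
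\[1+\EE S=\sum_{m=0}^K\binom Km\Big(\frac{ep_i}{1-e^{-\eta}}\Big)^m\leq e^{z_i}.\]
Now $e^{Y_i}\leq1+S$, and $Y_i>0$ implies $S>1$. Jensen's and Markov's inequalities finish the proof.
\end{proof}

\begin{proposition}\label{prop:fixed}
If $b>1/s$ and $\Sigma(b)<\infty$, then Lemma~\ref{lem:average} applies to every input of spacing $a>b$. In particular, $\sup\LL\geq1/b$.
\end{proposition}

\begin{proof}
Taking $c_i=c\sqrt{2^ip_i}/\Sigma(b)$ in Lemma~\ref{lem:paths} gives
\[\EE G_{K,0}\leq2bK\big(1+e\,\Sigma(b)^2(1+2b/c)\big).\]
By~\eqref{eq:telescope} and Lemma~\ref{lem:line} with $n=Kr$,
\[\sum_{j=1}^K\min(T_0^j,M)\leq(A^0_{Kr}-A^0_0)+Kb+G_{K,Kr}+\min(Z_{Kr},KM).\]
The first three terms have expectation $O(K)$, with a constant independent of $M$, and the last has expectation $o(K)$. So Lemma~\ref{lem:average} applies. Its mixture contains fixed points with spacing at most $a$ and finite mean waiting time. Let $a$ decrease to $b$.
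\end{proof}

\subsection{The tail of the waiting time}
We need one result about a single station.

\begin{theorem}[{Foss and Korshunov~\cite{FK12}}]\label{thm:FK}
Consider a stationary $s$-server first-come first-served queue with i.i.d.\ gaps and i.i.d.\ service times. Suppose that the ratio $\rho$ of the mean service time to the mean gap is less than $s$ and is not an integer. Suppose also that $J(x)=\int_x^\infty\PP(\sigma>t)\,dt$ is intermediate regularly varying, that is,
\[\lim_{\varepsilon\downarrow0}\liminf_{x\to\infty}J((1+\varepsilon)x)/J(x)=1.\]
Then the waiting time satisfies $\PP(W>x)=O\big(J(x)^{s-\lfloor\rho\rfloor}\big)$.
\end{theorem}

\begin{corollary}\label{cor:tail}
Let $H$ be a positive, continuous, nonincreasing, integrable function on $[0,\infty)$ with $\inf_xH(2x)/H(x)>0$, and suppose that $\Fb(x)\leq H(x)$ for large $x$. If $1\leq k\leq s$ and $1/b<s-k+1$, then
\[\PP(V_0>x)=O\bigg(\Big(\int_x^\infty H\Big)^k\bigg).\]
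\end{corollary}

\begin{proof}
Replace $\Fb(x)$ by $\max\big(\Fb(x),H(\max(x,x_0))\big)$. For large $x_0$, this is the tail of a stochastically larger law, it equals $H$ beyond $x_0$, and its mean is as close to $1$ as we like. So we can keep $\rho<s-k+1$. By decreasing $b$ slightly, we can also make $\rho$ a non-integer. Neither change decreases the waiting times, by Lemmas~\ref{lem:contract} and~\ref{lem:compare}. Since
\[\int_x^{(1+\varepsilon)x}H\leq\varepsilon xH(x)\leq C\varepsilon\int_x^{2x}H,\]
Theorem~\ref{thm:FK} applies, with $s-\lfloor\rho\rfloor\geq k$.
\end{proof}

\begin{lemma}\label{lem:sigma}
If $\int\Fb^{1/2}<\infty$, then $\Sigma(b)<\infty$ for every $b>1/s$.
\end{lemma}

\begin{proof}
The hypothesis says that $\sum_l2^l\Fb(2^l)^{1/2}<\infty$. Define $H$ by
\[H(x)^{1/2}=\sum_{l\geq0}\Fb(2^l)^{1/2}\min\big(1,(2^{l+1}/x)^2\big).\]
Then $H$ is positive because $\Fb(1)>0$, and $H^{1/2}$ is bounded and integrable. Also $H(2x)\geq H(x)/16$, and $H\geq\Fb$ on $[1,\infty)$. Corollary~\ref{cor:tail} with $k=1$ gives $p_i\leq C\sum_{l\geq i}2^lH(2^lb)$. Therefore
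\[\Sigma(b)\leq C'\sum_{l\geq0}\sum_{i\leq l}2^{(i+l)/2}H(2^lb)^{1/2}\leq C''\sum_{l\geq0}2^lH(2^lb)^{1/2}<\infty.\qedhere\]
\end{proof}

\subsection{Light traffic}
The average spacing in Lemma~\ref{lem:average} might be smaller than $a$, so a further argument is needed to find fixed points of small load. The next lemma reduces to a known property of last-passage percolation near an axis~\cite{BBM,Martin04}, for which we include a short proof.

\begin{lemma}\label{lem:light}
Suppose that $\int\Fb^{1/2}<\infty$, and let $\varepsilon>0$. If $a$ is large enough and $A^0_n=an$, then $\EE A_0^K\leq(1+\varepsilon)K$ for all $K$.
\end{lemma}

\begin{proof}
From $x_s^n\leq\max(x_s^{n-1},A_n)+\sigma_n$ and~\eqref{eq:order}, we get
\[D_n\leq\sup_{m\leq n}(A_m+\sigma_m+\cdots+\sigma_n).\]
Iterating along the line,
\[A^K_0\leq P(\sigma,a):=\sup_{n_0\leq\cdots\leq n_K=0}\Big(an_0+\sum_{j=1}^K\sum_{m=n_{j-1}}^{n_j}\sigma^j_m\Big).\]
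Let $M$ be a power of $2$, and put $\sigma'=\min(\sigma,M)$ and $\sigma''=\sigma-\sigma'$. Then $P(\sigma,a)\leq P(\sigma',a-1)+P(\sigma'',1)$.

We first treat $\sigma''$. Put $q_i=\Fb(2^i)$ and $\theta_M=\sum_{2^i\geq M}2^i\sqrt{q_i}$, so that $\theta_M\to0$ as $M\to\infty$. Let $Y_i'$ be the supremum, over paths, of the number of visited sites with $\sigma>2^i$ minus $\sqrt{q_i}\,|n_0|$. We count chains as in Lemma~\ref{lem:paths}, now allowing several distinct sites in a row. When $z=2e\sqrt{q_i}\leq1/2$, this gives
\[\EE e^{Y'_i}\leq\sum_{m\geq0}\binom{K+m-1}mz^m=(1-z)^{-K},\qquad\text{so}\qquad\EE Y'_i\leq4eK\sqrt{q_i}.\]
We have $\sigma''\leq\sum_{2^i\geq M}2^i\,\one\{\sigma>2^i\}$. Taking $M$ large, so that in particular $\theta_M\leq1$, we obtain $\EE P(\sigma'',1)\leq4e\theta_MK\leq\varepsilon K/2$.

For $\sigma'$, choose $t>0$ so small that $g=\EE e^{t\sigma'}$ satisfies $t^{-1}\log g<1+\varepsilon/2$. Summing over all paths gives, for large $a$,
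\[\EE e^{tP(\sigma',a-1)}\leq\Big(\frac g{1-ge^{-t(a-1)}}\Big)^K\leq e^{t(1+\varepsilon/2)K}.\]
Jensen's inequality now gives $\EE P(\sigma',a-1)\leq(1+\varepsilon/2)K$.
\end{proof}

\begin{lemma}\label{lem:wait}
For each $a_0$ there is $w>0$ such that every fixed point of spacing at most $a_0$ has mean waiting time at least $w$.
\end{lemma}

\begin{proof}
Feed the line with the fixed point, and follow individual customers, breaking ties between departures by order of arrival. The map from a customer's index at station $1$ to its index at station $j$ is a bijection of $\ZZ$ that is equivariant under the shift. By stationarity, each customer therefore has the same expected wait $\EE W_0$ at every station. Its index at station $j$ depends only on the input and the earlier stations, so the service times of distinct customers along the line are i.i.d.\ and independent of the input.

Choose $0<u<v$ in the support of $F$, and an integer $m\geq1$ with $m(v-u)\geq2sa_0$. With probability at least $1/2$, we have $A^0_s-A^0_0\leq2sa_0$. On this event, assign target service times to the customers $l=0,\ldots,s$ as follows. Among the first $m$ stations, customer $l$ has target $v$ at $\lfloor(A^0_s-A^0_l)/(v-u)\rfloor$ of them, and target $u$ at the others. At station $m+1$, every target is $v$.

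Given the input, all these service times lie within $u/(8m)$ of their targets with probability at least some $\pi>0$ depending only on $F$, $s$, and $a_0$. Suppose that this happens, and that each of the $s+1$ customers waits less than $u/4$ in total at the first $m+1$ stations. Their starting times at station $m+1$ then lie in an interval of length at most
\[(v-u)+u/4+u/4=v-u/2,\]
while their service times there exceed $v-u/2$. So $s+1$ customers are in service at once, which is impossible. Hence $(s+1)(m+1)\,\EE W_0\geq\pi u/8$.
\end{proof}

\subsection{Summary}
We can now prove Theorem~\ref{thm:exist}. Proposition~\ref{prop:fixed} and Lemma~\ref{lem:sigma} give $\sup\LL=s$. Given $a_0$, take $w$ from Lemma~\ref{lem:wait}, and apply Lemma~\ref{lem:light} with $\varepsilon=w/2$. By~\eqref{eq:telescope} and Lemma~\ref{lem:average}, some fixed point has mean waiting time at most $w/2$. Its spacing must exceed $a_0$, and so $\inf\LL=0$. \qed

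\begin{remark}
Mixing two of these fixed points gives, for every $a>1/s$, a stationary gap sequence of mean $a$ whose law is preserved by the queue. Such a mixture has a random rate, and we do not count it as a fixed point.
\end{remark}

\section{Heavy Tails}\label{sec:heavy}

\emph{In this section, $x^\alpha\Fb(x)$ is bounded away from $0$ and $\infty$ for large $x$.} Corollary~\ref{cor:tail}, with $H$ a multiple of $(1+x)^{-\alpha}$, gives
\begin{equation}\label{eq:power}
p_i=O\big(2^{-ik(\alpha-1)}\big)\qquad\text{whenever }1\leq k\leq s\text{ and }1/b<s-k+1.
\end{equation}

\subsection{Blocking}
If $k$ servers are held by long jobs and the load exceeds $s-k$, then the remaining servers fall behind at a linear rate. This is the mechanism behind the lower bounds in~\cite{Whitt,FK12}. We need a version that depends only on the service times.

\begin{lemma}\label{lem:block}
Let $1\leq k\leq s$ and $(s-k)a<1$. There are constants $\kappa,c_0>0$ and an integer $L\geq2$ with the following property. For all large $N$, there is an event $E_N$, determined by $\sigma_1,\ldots,\sigma_{LN}$, such that $\PP(E_N)\geq c_0N^{-k(\alpha-1)}$ and such that on $E_N$, for any arrival times and any schedule,
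\[B_{LN}\geq A_1+(a+\kappa)LN.\]
\end{lemma}

\begin{proof}
Choose $\kappa$, $L$, and $M$ with $(s-k)(a+\kappa)L<(L-1)\,\EE\min(\sigma_0,M)$, and put $h=(a+\kappa)LN$. Let $E_N$ be the event that at least $k$ of $\sigma_1,\ldots,\sigma_N$ exceed $h$, and that
\[\sum_{N<n<LN}\min(\sigma_n,M)>(s-k)(h+M).\]
The two conditions are independent. The first has probability of order $(N\Fb(h))^k$, and the second has probability tending to $1$. This gives the bound on $\PP(E_N)$.

Suppose that $E_N$ occurs and $B_{LN}<A_1+h$. Each of the $k$ long jobs ends after $A_1+h$, so its server accepts no further customer of index at most $LN$. The customers $N<n<LN$ are thus shared among the other $s-k$ servers, and they all start in $[A_1,A_1+h)$. On each of these servers, all but the last of these jobs also end in that interval. The displayed sum is therefore at most $(s-k)(h+M)$, a contradiction.
\end{proof}

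\begin{corollary}\label{cor:infinite}
Let $1\leq k\leq s$ and $k(\alpha-1)\leq1$. Every input of load in $(s-k,s)$ has $\EE W_0=\infty$.
\end{corollary}

\begin{proof}
The event $\{A_{LN}-A_1\leq(a+\kappa/2)LN\}$ is independent of $E_N$, and its probability tends to $1$. When both occur, $W_{LN}\geq\kappa LN/2$. So $\PP(W_0\geq\kappa LN/2)\geq c_0/(2N)$ for large $N$, and the sum over $N$ diverges.
\end{proof}

\subsection{Loads without fixed points}
An infinite mean waiting time does not by itself rule out a fixed point. The obstruction comes from the whole line. Blocking occurs so often that it delays one group of customers before the group ahead has been delayed by a comparable amount, and this opens a macroscopic gap between them.

\begin{proposition}\label{prop:none}
Let $\rho\in(0,s)$ be a non-integer, put $k=s-\lfloor\rho\rfloor$, and suppose that $\beta:=k(\alpha-1)<1$. Then there is no fixed point of load $\rho$.
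\end{proposition}

\begin{proof}
Suppose that $A^0$ is such a fixed point, with $a=1/\rho$. Since $s-k<\rho<s-k+1$, Lemma~\ref{lem:block} applies, and we can choose $b<a$ for which~\eqref{eq:power} holds. Let $K=\lfloor\delta N^\beta\rfloor$, where $\delta\in(0,1)$ will be a small constant and $N\to\infty$. Note that $K=o(N)$. Below, $C$ denotes constants independent of $N$ and $\delta$.

\medskip

We first show that the customers of index at most $0$ are often not delayed much. Let $2^J\leq N<2^{J+1}$, and fix $0<\gamma<\min(\beta,1-\beta)$. Apply Lemma~\ref{lem:paths} with $c_i$ a small fixed multiple of $2^{-\gamma|i-J|}$. By~\eqref{eq:power},
\[z_i\leq C\delta\,2^{\beta(J-i)+\gamma|i-J|}.\]
Consequently,
\[\EE\sum_{i\leq J}2^iY_i\leq C\delta N\qquad\text{and}\qquad\PP(Y_i>0\text{ for some }i>J)\leq C\delta.\]
Using Markov's inequality, we may therefore fix $\delta$ so that the event
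\[\mathcal G=\{Z_0+Kb+G_{K,0}\leq\kappa LN/2\}\]
has probability at least $1/2$ for all large $N$. By Lemma~\ref{lem:line},
\begin{equation}\label{eq:ahead}
A^K_{-Kr}\leq A^0_0+\kappa LN/2\qquad\text{on }\mathcal G.
\end{equation}

\medskip

Next, let $\mathcal E$ be the event that $E_N$ occurs for at least one of the stations $1,\ldots,K$. The stations have independent service times, so $\liminf\PP(\mathcal E)\geq1-e^{-c_0\delta}>0$. If $E_N$ occurs at station $j$, then~\eqref{eq:order} and~\eqref{eq:telescope} give
\begin{equation}\label{eq:behind}
A^K_{LN}\geq B^j_{LN}\geq A^{j-1}_1+(a+\kappa)LN\geq A^0_0+(a+\kappa)LN.
\end{equation}

\medskip

The event $\mathcal G$ depends on the input and on service times of index at most $0$, while $\mathcal E$ depends on service times of positive index. They are therefore independent. By~\eqref{eq:ahead} and~\eqref{eq:behind},
\[\liminf_{N\to\infty}\PP\big(A^K_{LN}-A^K_{-Kr}\geq(a+\kappa/2)LN\big)>0.\]
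But the gaps of $A^K$ have the same law as those of $A^0$, and this difference is a sum of $LN+Kr=(1+o(1))LN$ consecutive gaps. Since $A^0$ has spacing $a$, the probability tends to $0$. This is a contradiction.
\end{proof}

\subsection{Summary}
To prove Theorem~\ref{thm:heavy}, put $k_*=\lfloor1/(\alpha-1)\rfloor$. Then $\rho_*>0$ exactly when $k_*<s$, that is, when $\alpha>1+1/s$.

If $k_*=0$, the interval $(\rho_*,s)$ is empty. Otherwise, Corollary~\ref{cor:infinite} with $k=\min(k_*,s)$ gives the second assertion. In both cases $\LL\subseteq(0,\rho_*]$.

If $\rho_*>0$, take $k=k_*+1$, so that $k(\alpha-1)>1$ and $s-k+1=\rho_*$. By~\eqref{eq:power}, $\Sigma(b)<\infty$ whenever $1/b<\rho_*$. Proposition~\ref{prop:fixed} then gives $\sup\LL=\rho_*$, which is the first assertion.

Finally, suppose that $1/(\alpha-1)$ is not an integer. A non-integer load $\rho\in(\rho_*,s)$ has $s-\lfloor\rho\rfloor\leq k_*<1/(\alpha-1)$, so the third assertion follows from Proposition~\ref{prop:none}. \qed

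\begin{example}
Let $s=2$ and $\alpha=7/4$, so that $\rho_*=1$. At a load below $1$, a station is overloaded only when two long jobs overlap. This has exponent $2(\alpha-1)=3/2>1$, and fixed points exist with loads tending to, or equal to, $1$. At a load between $1$ and $2$, one long job is enough. This has exponent $3/4<1$, and there is no fixed point, although every individual station is stable.
\end{example}

\end{document}
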